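\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\gtop{g_4^{\mathrm{top}}}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\inte}{int}

\title[Locally flat surfaces are complex curves up to concordance]{Locally flat surfaces in the four-ball are complex curves up to concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Every oriented locally flat surface in the four-ball without closed components is topologically isotopic to a piece of a complex curve followed by a concordance. Thus the topological slice genus of a knot is the smooth slice genus of a topologically concordant quasipositive knot. We also show that every link is topologically concordant to infinitely many hyperbolic links that are strongly quasipositive and Lagrangian fillable. These results extend a theorem of Borodzik and Feller.
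\end{abstract}
\maketitle

\section{Introduction}
\subsection{Statement of results}
All links are non-empty, smooth and oriented. A link is \emph{quasipositive} if it is the closure of a product of conjugates of the positive Artin generators $a_i$. By \cite{RudAlg,BO}, these are exactly the boundaries of \emph{pieces of complex curves}, that is, of intersections $V\cap B^4$ with $V\subset\C^2$ an algebraic curve that is nonsingular in $B^4$ and transverse to $S^3$. If only the conjugates $(a_i\cdots a_{j-1})a_j(a_i\cdots a_{j-1})^{-1}$ are used, the link is \emph{strongly quasipositive}, and the Seifert surface given by the braid word is called a \emph{quasipositive surface}.

Borodzik and Feller~\cite{BF} proved that each topological concordance class of links has a strongly quasipositive representative. Their proof modifies an arbitrary Seifert surface. We show that the same flexibility holds for arbitrary locally flat surfaces in the four-ball.

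A \emph{surface in $B^4$} will always be compact, oriented, locally flat, properly embedded, bounded by a link, and without closed components. Concordances are locally flat unless we call them smooth. A smooth surface $\Sigma_0$ in $B^4$ is a \emph{core} of a surface $\Sigma$ if there is a homeomorphism $h$ of $B^4$, fixing $S^3$ pointwise, such that
\[h(\Sigma)=\tfrac12\Sigma_0\cup A,\]
where $\frac12\Sigma_0\subset\frac12B^4$ is the rescaled copy of $\Sigma_0$ and $A$ is a concordance in the shell $B^4\setminus\inte\frac12B^4$. Such an $h$ is isotopic to the identity relative to $S^3$ by the Alexander trick. A core is homeomorphic to $\Sigma$, and its boundary is topologically concordant to $\partial\Sigma$.

\begin{theorem}\label{thm:surfaces}
Every surface in $B^4$ has a core that is a piece of a complex curve. It also has a core that is an exact Lagrangian filling of a Legendrian link. In both cases, infinitely many hyperbolic links occur as the boundary of such a core.
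\end{theorem}

Write $g_4$ and $\gtop$ for the smooth and the topological slice genus. Any knot $K'$ that is topologically concordant to $K$ has $g_4(K')\geq\gtop(K)$. The quasipositive representatives from~\cite{BF} have $g_4(K')$ equal to the genus of a Seifert surface of $K$. Theorem~\ref{thm:surfaces} reaches the lower bound.

\begin{corollary}\label{cor:genus}
Let $K$ be a knot. There is a quasipositive knot $K'$ topologically concordant to $K$ with $g_4(K')=g$ if and only if $g\geq\gtop(K)$. In that case there are infinitely many hyperbolic such $K'$. In particular,
\[\gtop(K)=\min\{g_4(K\#J)\mid J\text{ is topologically slice}\}.\]
\end{corollary}
\begin{proof}
If $g\ge\gtop(K)$, apply Theorem~\ref{thm:surfaces} to a surface of genus $g$ bounded by $K$. Pieces of complex curves realize the smooth slice genus~\cite{KM,RudObs}. For the formula take $J=K'\#-K$.
\end{proof}

For Seifert surfaces we obtain more.

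\begin{theorem}\label{thm:links}
Let $F$ be a Seifert surface for a link $L$, and assume that every component of $F$ has negative Euler characteristic. There are infinitely many hyperbolic links $L'$ with a Seifert surface $F'$ and a concordance $A\subset S^3\times[-1,0]$ from $L$ to $L'$ such that:
\begin{enumerate}[\rm(1)]
\item $F'$ is quasipositive, and it is a reembedding of $F$ with the same Seifert form;
\item after pushing both surfaces into $B^4$, the surface $F'$ is a core of $F$ and is smoothly isotopic to an exact Lagrangian filling;
\item the inclusions of $S^3\setminus L$ and $S^3\setminus L'$ into $S^3\times[-1,0]\setminus A$ induce on $\pi_1$ an isomorphism and a surjection, respectively;
\item $A$ is invertible: the union of $A$ and its reflection in $S^3\times\{0\}$ is the image of $L\times[-1,1]$ under a homeomorphism of $S^3\times[-1,1]$ that fixes the boundary.
\end{enumerate}
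\end{theorem}

Every link has such a Seifert surface, so Theorem~\ref{thm:links} contains \cite[Theorems~1 and~2]{BF}. The hypothesis on $F$ is necessary, because no Seifert surface of a hyperbolic link has a disc or an annulus as a component.

\subsection{Context}
The idea of making a surface quasipositive by tying knots into its bands is due to Rudolph~\cite{RudI}. Borodzik and Feller turned it into a statement about concordance by using knots with Alexander polynomial one, and we use their device as well. It produces satellite links, and it needs a smooth surface to start from.

Theorem~\ref{thm:surfaces} is modelled on Gompf's theorem that tame 2-complexes in complex surfaces acquire Stein neighborhoods after a topological isotopy~\cite{GompfStein}. On the smoothing side, Gompf~\cite{GompfMin,GompfProper} showed that a connected locally flat surface can be made smooth away from one, typically very complicated, point. We need instead to confine the non-smooth part to a concordance. On the symplectic side, Etnyre and Leverson~\cite{EL} realize ribbon cobordisms by Lagrangians after stabilizing a non-empty negative end. Our treatment of band framings follows theirs.

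Concordances to hyperbolic links were constructed by Myers~\cite{Myers83}, and invertible ones by Kawauchi~\cite{Kawauchi}, without regard to positivity. Tru\"ol~\cite{Truol} used satellites to show that a non-trivial strongly quasipositive link is smoothly concordant to infinitely many others. The smooth half of our construction gives hyperbolic examples.

\begin{corollary}\label{cor:smooth}
Every non-trivial strongly quasipositive knot is smoothly concordant to infinitely many hyperbolic strongly quasipositive knots.
\end{corollary}

Some strengthenings of Theorem~\ref{thm:surfaces} are false. The concordance cannot be smooth in general, by the slice-Bennequin inequality~\cite{RudObs}. The boundary of the core cannot always be strongly quasipositive either. Indeed, for strongly quasipositive knots $g_4$ is the three-genus. The knot $6_2$ has slice genus one, but its Alexander polynomial is irreducible of degree four, so every knot concordant to it has three-genus at least two; compare~\cite{Liv}.

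There is nevertheless a sharp statement about quasipositive surfaces. If $F_0\subset F_1$ are connected Seifert surfaces of knots, then $g(F_1)-g(F_0)\geq\gtop(\partial F_1\#-\partial F_0)$. For $\partial F_0$ topologically slice, this is a standard source of upper bounds on $\gtop$; see~\cite{BFLL}. Up to concordance, nothing is lost by using it.

\begin{corollary}\label{cor:distance}
For any knots $K_0$ and $K_1$ there are connected quasipositive surfaces $F_0\subset F_1$ such that $\partial F_i$ is topologically concordant to $K_i$ and
\[g(F_1)-g(F_0)=\gtop(K_1\#-K_0).\]
\end{corollary}

We do not know whether every fibered knot is topologically concordant to a fibered strongly quasipositive knot.

\subsection{Outline of proof}
A \emph{banded unlink} is an unlink $U$ together with disjoint bands attached compatibly with its orientation. It determines a smooth surface in $B^4$ with one minimum for each component of $U$, one saddle for each band, and no maxima. Such surfaces are called \emph{ribbon surfaces}. The main step towards Theorem~\ref{thm:surfaces} is the following.

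\begin{proposition}\label{prop:ribbon}
Every surface in $B^4$ has a core that is a ribbon surface.
\end{proposition}

We use Casson towers to collect the non-smooth part of the surface in a smooth ball that meets the surface only in discs. These discs can then be treated like maxima and absorbed into a concordance.

After that we apply two moves. The first ties Whitehead doubles into the bands, which allows us to put the bands in Legendrian position. The second is a band sum with an unknot along a complicated but homotopically trivial arc. It makes the boundary hyperbolic and preserves Legendrian position. Both moves are realized by invertible concordances, so the new surface can be found inside the old one as a core.

Two facts about cores will be used without comment. A core of a core is a core. The image of a core under an orientation preserving diffeomorphism of $B^4$ is a core, because orientation preserving homeomorphisms of $S^3$ are isotopic to the identity.

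\section{Proof of Proposition~\ref{prop:ribbon}}
We use Quinn's handle straightening theorem \cite[2.2.2 and 2.2.4]{Quinn}, in the strengthened form of \cite[Theorem~5.2]{GompfStein}; see also~\cite{GompfMin}.

\begin{theorem}[Quinn, Gompf]\label{thm:quinn}
Let $W$ be a smooth $4$-manifold and $\varphi\colon D^k\times\R^{4-k}\to W$ a homeomorphism that is a diffeomorphism near the boundary, where $k\in\{1,2\}$. After a compactly supported isotopy of $\varphi$ relative to the boundary, the following holds.
\begin{itemize}
\item If $k=1$, then $\varphi$ is a smooth embedding near $D^1\times\{0\}$.
\item If $k=2$, then $\varphi(D^2\times\{0\})$ lies in a smoothly embedded Casson handle in $W$ with attaching circle $\varphi(\partial D^2\times\{0\})$.
\end{itemize}
\end{theorem}

All we need about Casson handles is that each compact subset of one lies in a finite tower, and that finite towers are diffeomorphic to boundary connected sums of copies of $S^1\times D^3$. That such a tower fits into a smooth ball is also used in~\cite{GompfProper}.

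\begin{lemma}\label{lem:ball}
Let $\Sigma$ be a surface in $B^4$. After a topological ambient isotopy relative to $S^3$, there is a smooth $4$-ball $B_0\subset\inte B^4$ such that $\Sigma\cap B_0$ is a disjoint union of discs, $\Sigma$ is smooth in a neighborhood of $B^4\setminus\inte B_0$, and $\Sigma$ is transverse to $\partial B_0$.
\end{lemma}
\begin{proof}
By \cite[Section~9.3]{FQ}, $\Sigma$ has a normal bundle. It is trivial because $\Sigma$ is oriented and has no closed components, so we get an embedding $\varphi\colon\Sigma\times\R^2\to B^4$. By uniqueness of collars we may assume that $\varphi$ is smooth near $\partial\Sigma\times\R^2$.

Build $\Sigma$ from a collar of its boundary by attaching 1-handles and then 2-handles $D_1,\dots,D_m$. Apply Theorem~\ref{thm:quinn} with $k=1$ to the 1-handles. After shrinking the 1-handles and the factor $\R^2$, the map $\varphi$ is smooth near $(\Sigma\setminus\bigcup_j\inte D_j)\times\R^2$.

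Now apply Theorem~\ref{thm:quinn} with $k=2$ to the disjoint sets $W_j=\varphi(D_j\times\R^2)$. After the isotopy, the disc $\Sigma\cap W_j$ lies in a Casson handle in $W_j$. Being compact, it lies in a finite tower $T_j\subset W_j$ and meets $\partial T_j$ only in the attaching circle. Thicken $T_j$ slightly across its attaching region. Then $\Sigma\cap T_j$ is a disc, $\Sigma$ is smooth near $\partial T_j$ and transverse to it, and $\Sigma$ is smooth outside $\bigcup_jT_j$.

Join the $T_j$ by 1-handles that miss $\Sigma$, to obtain a connected smooth 1-handlebody $T\subset\inte B^4$. It is a regular neighborhood of a wedge of circles. Any two embeddings of a graph in $\inte B^4$ are isotopic, so $T$ is standardly embedded. Hence there are disjoint smooth discs $E_1,\dots,E_r$ in the exterior of $T$, with boundaries on $\partial T$, such that thickening them to 2-handles turns $T$ into a ball $B_0$.

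By general position, the circles $\partial E_i$ miss $\Sigma\cap\partial T$, and each $E_i$ is transverse to $\Sigma$, which is smooth there. Sufficiently thin 2-handles meet $\Sigma$ in one small disc for each point of $E_i\cap\Sigma$. Thus $\Sigma\cap B_0$ is a union of disjoint discs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ribbon}]
Let $\Sigma$ and $B_0$ be as in Lemma~\ref{lem:ball}, and put $L=\partial\Sigma$. Remove from $B^4$ the ball $B_0$, a thin tube that joins $B_0$ to $S^3$ and misses $\Sigma$, and a thin collar of $S^3$. After smoothing corners, what remains is a smooth ball $B_1\subset\inte B^4$. The surface $\Sigma\cap B_1$ is smooth, and
\begin{itemize}
\item[$(*)$] the rest of $\Sigma$ is a disjoint union of discs and of annuli, the annuli forming a collar of $L$ in $\Sigma$.
\end{itemize}

Isotope $\Sigma\cap B_1$ smoothly, relative to its boundary, so that the radial function of $B_1$ is Morse on it, with all minima below all saddles and all saddles below all maxima. We may assume that the saddles are given by disjoint bands at a single level. Let $B_2\subset B_1$ be a concentric ball that contains the minima and the saddles but no maximum. Then $\Sigma\cap B_2$ is a ribbon surface. Property $(*)$ still holds for $\Sigma\setminus\inte B_2$, since the maxima only contribute further discs.

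Read from the outside in, $\Sigma$ is obtained from $\Sigma\setminus\inte B_2$ by attaching a 1-handle for each band and a 2-handle for each minimum. Let $G$ be the graph with a vertex for each component of $\Sigma\setminus\inte B_2$ and an edge for each of these 1-handles. The components of $G$ correspond to those of $\Sigma$. As $\Sigma$ has no closed components, every component of $G$ contains a vertex that is an annulus. We can therefore choose a spanning forest of $G$ in which every tree contains exactly one annulus.

The bands are disjoint, so we may raise those belonging to the forest until they lie just outside $B_2$. The part of $\Sigma$ in $B_2$ is still a ribbon surface. Each component of the part outside $B_2$ is now an annulus to which discs have been joined, in the pattern of a tree, along its inner boundary circle. It is therefore an annulus with one boundary circle on $S^3$ and one on $\partial B_2$. So $\Sigma\setminus\inte B_2$ is a concordance. Finally, a smooth isotopy relative to $S^3$ carries $B_2$ to $\frac12B^4$.
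\end{proof}

\section{Proof of Theorem~\ref{thm:links}}
\subsection{Admissible embeddings}
Let $\Gamma\subset S^3$ be a finite graph, possibly with circle components, and let $N$ be a regular neighborhood of $\Gamma$.

\begin{definition}
A smooth embedding $f\colon N\to S^3$ is \emph{admissible} if there is a homeomorphism $H$ of $S^3\times[-1,1]$, fixing the boundary, whose restriction $\Phi$ to $N\times[-1,1]$ has these properties:
\begin{enumerate}[(a)]
\item $\Phi$ commutes with the reflection $(x,t)\mapsto(x,-t)$, it maps $N\times[-1,0)$ into $S^3\times[-1,0)$, and $\Phi(x,t)=(f(x),t)$ for $t$ near $0$;
\item the fundamental group of $S^3\setminus f(\inte N)$ surjects onto that of
\[W=S^3\times[-1,0]\setminus\Phi(\inte N\times[-1,0]).\]
\end{enumerate}
\end{definition}

If $f$ is admissible for $N$ and $g$ is admissible for $f(N)$, then $g\circ f$ is admissible for $N$. To see this, follow the homeomorphism for $f$ by the one for $g$, rescaled to a thin slab around $t=0$. Property (b) follows from the Seifert--van Kampen theorem.

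\begin{lemma}\label{lem:adm}
Let $f$ be admissible and $L\subset\inte N$ a link. Then $A=\Phi(L\times[-1,0])$ is a concordance from $L$ to $L'=f(L)$ that satisfies {\rm(3)} and {\rm(4)} of Theorem~\ref{thm:links}. In particular, $f$ preserves linking numbers.
\end{lemma}
\begin{proof}
Property (4) is immediate from (a). The complement $X$ of $A$ is the union of $W$ and a copy of $(N\setminus L)\times[-1,0]$. Each component of $N$ has connected boundary, so (b) and the Seifert--van Kampen theorem show that $\pi_1(S^3\setminus L')\to\pi_1(X)$ is onto.

The pushout of two copies of one surjection is its target. Hence the inclusion of $X$ into its double along $S^3\setminus L'$ is an isomorphism on $\pi_1$. By (4), this double is $(S^3\setminus L)\times[-1,1]$. So $\pi_1(S^3\setminus L)\to\pi_1(X)$ is an isomorphism.
\end{proof}

Admissible embeddings produce cores. View $S^3\times[-1,1]$ as a collar in $B^4$ with $S^3\times\{1\}=\partial B^4$, and extend $H$ by the identity. Suppose that a smooth surface $\Sigma$ meets the collar inside $\inte N\times[-1,1]$ and is a product over $[0,1]$. Then $H(\Sigma)$ meets $S^3\times[0,1]$ in a concordance, and the rest of $H(\Sigma)$ is a core of $\Sigma$ whenever it is smooth. We use three instances of this.
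\begin{itemize}
\item[(C1)] Let $F\subset\inte N$ be a Seifert surface. Pushing $F$ to just below the level $t=0$ shows that the pushed-in $f(F)$ is a core of the pushed-in $F$.
\item[(C2)] Let $\Sigma$ be given by a banded unlink in $\inte N$, and let $\Phi$ be the identity near $U\times[-1,1]$. Place the minima below the collar and the bands just below $t=0$. Then the ribbon surface given by $U$ and the images of the bands under $f$ is a core of $\Sigma$.
\item[(C3)] Let $\Sigma$ be any smooth surface with boundary $L\subset\inte N$, and let $\Phi$ be smooth. Taking $\Sigma$ to be a product in the whole collar shows that $\Sigma\cup A$ is a core of $\Sigma$.
\end{itemize}

\subsection{The first move}
Let $D$ be the positive untwisted Whitehead double of the right-handed trefoil. It has Alexander polynomial one, and it has a Legendrian representative with $\tb=1$; see~\cite{RudContact}. Let $Z$ be a $3$-ball that meets $N$ in an unknotted tube $\beta\times D^2$ around a subarc $\beta$ of an edge. Let $f\colon N\to S^3$ tie $D$ into this tube with framing zero, and be the identity outside $Z$.

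\begin{lemma}\label{lem:tie}
The embedding $f$ is admissible, with $H$ supported in $Z\times[-1,1]$.
\end{lemma}
\begin{proof}
The arcs $\beta\times\{-1\}$, $\partial\beta\times[-1,0]$ and $f(\beta)\times\{0\}$ form a knot with Alexander polynomial one in the boundary of the $4$-ball $Z\times[-1,0]$. By \cite[Theorem~11.7B]{FQ} it bounds a locally flat disc whose complement has fundamental group $\Z$. The normal bundle of this disc induces the zero framing. It thus gives an embedding $\Phi$ of $\beta\times D^2\times[-1,0]$ that is $f$ at $t=0$ and the inclusion over the other three sides of the square $\beta\times[-1,0]$. Make $\Phi$ a product near $t=0$, extend it by the identity to $N\times[-1,0]$, and reflect. Property (a) holds. So does (b), because the group of the disc is generated by a meridian.

It remains to extend $\Phi$ to a homeomorphism. Let $X$ be the exterior of the doubled disc in $Z\times[-1,1]$. Then $\pi_1(X)\cong\Z$ by the Seifert--van Kampen theorem. The doubled disc has unknotted boundary, and capping it off with a trivial disc in a second $4$-ball gives a $2$-knot with exterior $X$. This $2$-knot is trivial by \cite[Theorem~11.7A]{FQ}, so $X\cong S^1\times D^3$.

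The exterior of $\beta\times[-1,1]$ is also $S^1\times D^3$. The map $\Phi$ and the identity of $\partial(Z\times[-1,1])$ identify the boundaries of the two exteriors. Every homeomorphism of $S^1\times S^2$ extends over $S^1\times D^3$ by~\cite{Gluck}, and this gives $H$.
\end{proof}

\subsection{The second move}
A compact connected orientable $3$-manifold with boundary is \emph{excellent} if it is irreducible, boundary-irreducible and not a ball, and all its proper incompressible annuli and tori are boundary-parallel. By Thurston~\cite{Thurston}, a link with excellent exterior is hyperbolic. We need two results of Myers \cite[Theorem~1.1 and Lemma~2.1]{Myers93}. In both, $M$ is a compact connected orientable $3$-manifold.
\begin{itemize}
\item[(M1)] If $\partial M$ contains no sphere, then every proper arc in $M$ is homotopic relative to its endpoints to an arc with excellent exterior.
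\item[(M2)] Let $M'$ be obtained by splitting $M$ along a proper surface whose components have negative Euler characteristic, and let $S'\subset\partial M'$ consist of the two copies of that surface. If $M'$ is excellent, and both $S'$ and the closure of $\partial M'\setminus S'$ are incompressible in $M'$, then $M$ is excellent.
\end{itemize}

Assume now that no component of $\Gamma$ is a tree, and let $c$ be an edge that lies on a cycle. Choose a small disc $\Delta$ disjoint from $N$, and put $O=\partial\Delta$. Let $\gamma_0$ be an arc from $c$ to $O$ whose interior misses $\Gamma\cup\Delta$. By (M1), it is homotopic in the exterior of $\Gamma\cup O$ to an arc $\gamma$ such that the exterior $E$ of $\Gamma\cup\gamma\cup O$ is excellent. The arc $\gamma$ may pass through $\Delta$.

Choose a band $b_0$ from $c$ to $O$ with core $\gamma$. For $n\in\Z$, let $b_n$ be $b_0$ with $n$ right-handed full twists added, and let $\Gamma_n$ be the band sum of $\Gamma$ and $O$ along $b_n$. The birth of $O$ followed by the saddle along $b_n$ is a smooth concordance from $\Gamma$ to $\Gamma_n$ in $S^3\times[-1,0]$. It is a product away from a short segment $\beta\subset c$, and over $\beta$ it is an embedded square. Trivialize the normal bundle of the square, extending the given trivialization on the three sides other than the top. This thickens the concordance to a smooth embedding $\Phi_n$ of $N\times[-1,0]$, which we take to be a product near $t=0$. Let $f_n\colon N\to S^3$ be its restriction to $t=0$.

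Seifert framings extend over concordances, so the effect of $f_n$ on framings is as follows.
\begin{itemize}
\item[$(**)$] If $\beta$ is closed up to a knot $K$ by an arc that misses $b_n\cup\Delta$, then $f_n$ carries the Seifert framing of $K$ to the Seifert framing of its band sum with $O$.
\end{itemize}

\begin{lemma}\label{lem:band}
Each $f_n$ is admissible, and $H$ can be chosen smooth.
\end{lemma}
\begin{proof}
Extend $\Phi_n$ by reflection, so that (a) holds. Starting from $t=0$, the exterior $W$ is built by attaching a 2-handle and a 3-handle, as for any ribbon concordance~\cite{Gordon}. This gives (b).

Consider the doubled square. It is obtained from $\beta\times[-1,1]$ and the unknotted sphere $\partial(\Delta\times[-\delta,\delta])$, for a small $\delta>0$, by adding a tube along $\gamma\times\{0\}$. The arcs $\gamma$ and $\gamma_0$ are homotopic in the exterior of these two surfaces and of the rest of $N\times[-1,1]$. Since the dimension is four, they are isotopic there. The isotopy carries the tube to a tube along $\gamma_0$; compare~\cite{Boyle}.

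The interior of $\gamma_0$ misses the ball $\Delta\times[-\delta,\delta]$. So any tube along $\gamma_0$ gives a connected sum with an unknotted sphere, which is trivial. Hence the doubled square is isotopic to $\beta\times[-1,1]$, relative to its boundary and away from the rest of $N\times[-1,1]$.

A diffeomorphism of a disc that fixes the boundary is isotopic to the identity, and $\pi_2(\mathrm{SO}(2))=0$. We can therefore also match the parametrizations of the squares and of their tubular neighborhoods. Isotopy extension now gives $H$.
\end{proof}

\begin{lemma}\label{lem:hyp}
Suppose that either $L=\Gamma$ is a link, or $L=\partial F$ for a Seifert surface $F\subset\inte N$ with spine $\Gamma$ whose components have negative Euler characteristic. Then $f_n(L)$ is hyperbolic for large $|n|$, and infinitely many link types occur as $n\to-\infty$.
\end{lemma}
\begin{proof}
Let $\mu$ be a small circle around $b_0$. It bounds a disc that meets $b_0$ in a cocore arc. In the exterior $M$ of $\Gamma_0\cup\mu$ this disc becomes a pair of pants $P$. Splitting $M$ along $P$ gives the exterior of $\Gamma_0\cup b_0$, which is $E$.

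The two copies of $P$ in $\partial E$ are bounded by meridians of $c$, of $O$ and of $\gamma$. The meridians of $c$ and $O$ are non-separating in $\partial E$, and a meridian of $\gamma$ has positive genus on both sides. So all these curves are essential in $\partial E$. As $\partial E$ is incompressible, so are the two copies of $P$ and their complement. By (M2), $M$ is excellent. If $L=\Gamma$, this says that $f_0(L)\cup\mu$ is hyperbolic.

If $L=\partial F$, split the exterior of $f_0(L)\cup\mu$ along $f_0(F)$. The result is $M$ again. The boundary curves of the two copies of $F$ are essential in $\partial M$, because $F$ has no disc component. Thus (M2) applies once more, and $f_0(L)\cup\mu$ is hyperbolic in this case too.

Twisting $n$ times along the disc bounded by $\mu$ carries $\Gamma_0$ to $\Gamma_n$. It preserves the Seifert framing of a cycle through $c$, since $\mu$ has linking number zero with that cycle. By $(**)$, it carries $f_0(L)$ to $f_n(L)$ up to isotopy. So the exterior of $f_n(L)$ is the $(-1/n)$-filling, along $\mu$, of one fixed hyperbolic manifold. By Thurston's Dehn filling theorem~\cite{ThurstonNotes}, these fillings are hyperbolic for large $|n|$, and their volumes converge from strictly below to that of the unfilled manifold. The volumes therefore take infinitely many values.
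\end{proof}

\subsection{Legendrian position}
Let $\xi$ be the standard contact structure on $S^3$. We use two ways of thickening a Legendrian arc to a band, and in both cases we call the result the \emph{model band}.

The \emph{ribbon} of a Legendrian graph is a thin oriented surface that has the graph as a spine and is tangent to $\xi$ along it. A Seifert surface is quasipositive if and only if it is isotopic to such a ribbon~\cite{BI}. We say that a Seifert surface with spine $\Gamma$ has property (Q) if an isotopy makes $\Gamma$ Legendrian and the surface its ribbon.

Next, let a Legendrian arc meet a Legendrian link $\Lambda$ only at its endpoints, where it is not tangent to $\Lambda$. \emph{Legendrian surgery} along the arc is band surgery along a band with that core. It changes $\Lambda$ only near the arc, and its trace is isotopic to an exact Lagrangian cobordism~\cite{EHK,DR}; see also~\cite{EL}. At each end, the arc can leave $\Lambda$ on either side in $\xi$. Changing the side at one end changes whether the band is compatible with given orientations, and we always choose the sides so that it is. The surgery then raises $\tb$ by one.

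A banded unlink has property (L) if it is isotopic to a split union of Legendrian unknots with $\tb=-1$, together with model bands of this second kind. Such unknots bound standard Lagrangian discs~\cite{Chantraine,EHK}. So (L) implies that the ribbon surface is smoothly isotopic to an exact Lagrangian filling.

A Seifert surface decomposed into discs and bands has an evident spine. It also defines a banded unlink, whose ribbon surface is the pushed-in Seifert surface. Both (Q) and (L) thus make sense for it.

In either model, stabilizing the Legendrian core adds one left-handed full twist to the model band.

\begin{lemma}\label{lem:leg1}
Given a banded unlink, tie $k$ zero-framed copies of $D$ into each band. For all large $k$ the result has property {\rm(L)}. If we start from a Seifert surface decomposed into discs and bands, then for all large $k$ the result also has property {\rm(Q)}.
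\end{lemma}
\begin{proof}
For (L), put the unlink in standard Legendrian position and approximate the cores of the bands by Legendrian arcs. For (Q), make the spine Legendrian, with each disc tangent to $\xi$ at its center and with matching orientation.

In both cases each band and its model band are compatible with the orientations. So the band is obtained from its model by adding some number $w\in\Z$ of right-handed full twists. Stabilizing the core raises $w$ by one. Taking the Legendrian connected sum of the core with $D$ raises the contact framing by $\tb(D)+1=2$ relative to the zero framing, and so lowers $w$ by two. If $2k\geq w$, then $k$ connected sums and $2k-w$ stabilizations give $w=0$.
\end{proof}

\begin{lemma}\label{lem:leg2}
The following hold for all sufficiently negative $n$.
\begin{enumerate}[\rm(i)]
\item If $\Gamma$ is a Legendrian link, then the concordance $\Phi_n(\Gamma\times[-1,0])$ is smoothly isotopic to an exact Lagrangian concordance starting at $\Gamma$.
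\item Let $\Gamma$ be the spine of a Seifert surface $F$, with $\beta$ in the core of a band. If $F$ has property {\rm(Q)}, then so does $f_n(F)$. The same is true for property {\rm(L)}.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case we are given a position in which $\beta$ is Legendrian. Keeping this position, isotope $O$ to a small Legendrian unknot with $\tb=-1$, dragging $\gamma$ along, and then make $\gamma$ Legendrian. The band $b_0$ differs from the model band of $\gamma$ by some number $w$ of right-handed full twists, so $b_n$ differs from it by $w+n$. If $n\leq-w$, stabilizing $\gamma$ makes $b_n$ the model band. The move then consists of a Lagrangian birth and a Legendrian surgery, which proves (i).

For (ii), the move replaces the Legendrian segment $\beta$ by another Legendrian segment, and we must check that $f_n$ matches their contact framings. Close $\beta$ up to a Legendrian knot $K$ as in $(**)$. Then $K$ and $O$ have linking number zero, so the surgered knot has Thurston--Bennequin number
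\[\tb(K)+\tb(O)+1=\tb(K).\]
By $(**)$ the contact framings correspond. Hence $f_n$ carries the model band to the model band.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:links}]
Decompose $F$ into bands and one disc per component. Let $\Gamma$ be the resulting spine, and let $N$ be a regular neighborhood of $\Gamma$ with $F\subset\inte N$. By Lemmas~\ref{lem:tie} and~\ref{lem:leg1} there is an admissible embedding $g$ such that $g(F)$ has properties (Q) and (L).

Apply the second move to the graph $g(\Gamma)$, and put $F'=f_n(g(F))$ and $L'=\partial F'$. For all sufficiently negative $n$, the surface $F'$ has properties (Q) and (L) by Lemma~\ref{lem:leg2}, and $L'$ is hyperbolic by Lemma~\ref{lem:hyp}. Infinitely many links $L'$ arise in this way.

The composition $f_n\circ g$ is admissible by Lemma~\ref{lem:band}. Lemma~\ref{lem:adm} gives (3) and (4), and shows that the Seifert form is unchanged. Property (Q) completes (1). Property (L) and (C1) give (2).
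\end{proof}

\section{Proofs of Theorem~\ref{thm:surfaces} and Corollaries~\ref{cor:smooth} and~\ref{cor:distance}}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
By Proposition~\ref{prop:ribbon}, the given surface has a ribbon core $\Sigma_0$. Present $\Sigma_0$ by a banded unlink, and let $\Gamma$ be the union of the unlink and the cores of the bands. By Lemmas~\ref{lem:tie} and~\ref{lem:leg1} together with (C2), $\Sigma_0$ has a core $\Sigma_1$ that is an exact Lagrangian filling.

Apply the second move to the Legendrian link $\partial\Sigma_1$, and let $A_n$ be the resulting smooth concordance. By Lemma~\ref{lem:band} and (C3), the surface $\Sigma_1\cup A_n$ is a core of $\Sigma_1$. For all sufficiently negative $n$, it is isotopic to an exact Lagrangian filling by Lemma~\ref{lem:leg2}(i). By Lemma~\ref{lem:hyp} its boundary is hyperbolic, and infinitely many links occur. This proves the Lagrangian statement.

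Every oriented Lagrangian filling in $B^4$ is carried to a piece of a complex curve by an orientation preserving diffeomorphism of $B^4$. Indeed, it can be perturbed to a symplectic surface with positively transverse boundary \cite[Lemma~4.1]{CGHS}. Such a surface is equivalent to a quasipositive braided surface \cite[Th\'eor\`eme~2]{BO}, and hence to a piece of a complex curve~\cite{RudAlg}; see \cite[Section~4.2]{CGHS}. Applying this to the fillings above finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
The knot bounds a quasipositive surface of positive genus, which we may take to be the ribbon of a Legendrian graph. Apply only the second move. Its concordances are smooth, and the claim follows from Lemmas~\ref{lem:hyp} and~\ref{lem:leg2}(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:distance}]
Put $d=\gtop(K_1\#-K_0)$. By Proposition~\ref{prop:ribbon}, the knot $K_1\#-K_0$ is topologically concordant to a knot $J$ that bounds a ribbon surface of genus $d$. Choosing a spanning tree among the bands shows that $J$ arises from a ribbon knot $R$ by surgery along $2d$ further bands. So $J\#K_0$ arises from $R\#K_0$ by surgery along $2d$ bands. These two knots are topologically concordant to $K_1$ and $K_0$, respectively.

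Choose a connected Seifert surface $S_0$ for $R\#K_0$ that continues each band at its feet. Spinning $S_0$ around its boundary near one foot changes its algebraic intersection number with the core of that band by $\pm1$. We may thus assume that all these numbers vanish. Adding tubes to $S_0$ along the bands then removes the intersections in pairs. The union $S_1$ of $S_0$ and the bands is a Seifert surface for $J\#K_0$ with $g(S_1)=g(S_0)+d$.

By Lemmas~\ref{lem:tie} and~\ref{lem:leg1} there is an admissible embedding $f$ of a regular neighborhood of $S_1$ such that $F_1=f(S_1)$ is quasipositive. The subsurface $F_0=f(S_0)$ is $\pi_1$-injective in $F_1$, so it is quasipositive by~\cite{RudIII}. By Lemma~\ref{lem:adm}, $\partial F_i$ is topologically concordant to $\partial S_i$, and hence to $K_i$.
\end{proof}

\end{document}
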